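\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Cv}{\mathbb C_v}
\newcommand{\Berk}{\mathbf P_v}
\newcommand{\Kbar}{\overline K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\prob}{Prob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\den}{den}

\title{Orbits of rational maps that avoid many points modulo primes}
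\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be a rational map of degree $d\ge 2$ over a number field, not post-critically finite. Suppose that at some prime of residue characteristic greater than $d$ it has nonconstant reduction but does not have potentially good reduction. We show that, modulo a positive proportion of primes, any given infinite orbit eventually avoids any given finite set. The result holds for several maps at once, and under a weaker condition on the Julia set. For these maps it removes the restriction to a single non-preperiodic point from a theorem of Benedetto, Ghioca, Hutz, Kurlberg, Scanlon and Tucker, and it answers their question on simultaneous non-periodicity. For arbitrary maps that question remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\varphi\in K(t)$ be a rational map of degree at least $2$ over a number field $K$, with iterates $\varphi^m$. A point is \emph{preperiodic} if its forward orbit is finite, and \emph{wandering} otherwise. The map is \emph{post-critically finite} if none of its critical points is wandering.

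An infinite orbit eventually leaves every finite set $\cA$, and one may ask for how many primes this stays true after reduction. Benedetto, Ghioca, Hutz, Kurlberg, Scanlon and Tucker \cite[Theorem~3.1]{BGHKST} proved that it does for a positive proportion of primes, even for several maps and sets at once, provided that the sets contain at most one wandering point altogether. Their proof starts from a prime modulo which that point is not periodic. Such a prime comes from Diophantine approximation, which handles only one point, and they asked what happens for two \cite[Question~6.1]{BGHKST}.

Zhang \cite{Zhang} recently treated the case in which the sets consist of the critical points, and deduced the Dynamical Mordell--Lang Conjecture for split maps. Further points can also be added when the primes at which the orbit meets them are known to have density zero. Results of that kind are due to Odoni \cite{Odoni}, Jones \cite{Jones}, and others \cite{HJM,KNR}. They rest on a bound for the number of irreducible factors of $\varphi^n(t)-\alpha$. This property, called eventual stability, is hard to establish \cite{JL} and can fail even for non-periodic $\alpha$ \cite{TZ}.

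We show that one suitable prime of bad reduction allows arbitrary finite sets, and we need no bound on the number of factors. Here is a special case of our main result.

\begin{theorem}\label{simple}
Let $K$ be a number field, and let $\varphi_1,\dots,\varphi_r\in K(t)$ be maps of degree at least $2$, none of them post-critically finite. Suppose that for each $i$ there is a prime of $K$, of residue characteristic greater than $\deg\varphi_i$, at which $\varphi_i$ has nonconstant reduction but does not have potentially good reduction. For each $i$, let $\cA_i\subset\bP^1(K)$ be any finite set, and let $\cT_i\subset\bP^1(K)$ be a finite set of $\varphi_i$-wandering points. Then there are an integer $M$ and a positive density set $\cP$ of primes of $K$ such that
$$\varphi_i^m(\gamma)\not\equiv\alpha\pmod{\fp}$$
for all $i$, all $\gamma\in\cT_i$, all $\alpha\in\cA_i$, all $\fp\in\cP$ and all $m\ge M$.
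\end{theorem}

The reduction hypothesis holds whenever the degree of $\varphi_i$ drops modulo such a prime but stays at least $2$, as it does for $5t^3+t^2+1$ modulo $5$. In each degree, the maps covered by Theorem~\ref{simple} have density one (Proposition~\ref{most}).

The full result is Theorem~\ref{main}, which contains the theorem of \cite{BGHKST} and Zhang's result on critical points. In it, any prime of large residue characteristic without potentially good reduction will serve, unless the Julia set there consists of points rational over a single local field. It also shows that the density can be brought arbitrarily close to $1$ by enlarging $K$.

We record two consequences. The first answers both parts of \cite[Question~6.1]{BGHKST} for our maps, with any number of points.

\begin{cor}\label{nonper}
Let $\varphi_1,\dots,\varphi_r$ be as in Theorem~\ref{simple}, not necessarily distinct, and let $\alpha_i\in\bP^1(K)$ be non-periodic for $\varphi_i$. Then there is a positive density set of primes modulo which no $\alpha_i$ is $\varphi_i$-periodic.
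\end{cor}

\begin{cor}\label{newton}
Let $f\in K[t]$ be squarefree of degree $d\ge3$. Suppose that its roots are not pairwise equidistant at some prime of residue characteristic greater than $d$, and that $N=t-f/f'$ is not post-critically finite. Let $\gamma\in\bP^1(K)$ be $N$-wandering and let $\cA\subset\bP^1(K)$ be finite. Then, for a positive density set of primes $\fp$, the Newton iterates $N^m(\gamma)$ eventually avoid $\cA$ modulo $\fp$.
\end{cor}

As in \cite{BGHKST}, the Chebotarev density theorem reduces the problem to finding one Galois element that fixes no $n$-th preimage of any of the given points. We add the points one at a time. Take a prime modulo which the earlier points are not periodic. If the new point is periodic there, then Frobenius typically fixes exactly one of its backward orbits, and the degrees along that orbit grow exponentially. This growth lets us use equidistribution at the bad prime to find Galois elements that act trivially near a long initial part of the orbit. One of them cuts the fixed orbit without creating another.

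Section~\ref{notation} collects background. We prove Theorem~\ref{main} in Section~\ref{proof} and deduce the statements above in Section~\ref{apply}. Section~\ref{questions} describes the cases that we cannot treat.

\section{Notation and terminology}\label{notation}

We write $G_L=\Gal(\Kbar/L)$, and $\prob$ for the Haar probability measure on $G_K$. Throughout, $\varphi\in K(t)$ has degree $d\ge2$ and canonical height $\hat h$. A \emph{branch} is a sequence $(x_n)_{n\ge0}$ in $\bP^1(\Kbar)$ with $\varphi(x_{n+1})=x_n$.

Let $v$ be a prime of $K$ of residue characteristic $p$. We also write $v$ for the valuation with $v(K^*)=\bZ$, and we fix an embedding of $\Kbar$ in the completed algebraic closure $\Cv$ of $K_v$. The \emph{reduction} $\bar\varphi$ is obtained by writing $\varphi=[F:G]$ with $v$-integral coefficients, one of them a unit, reducing, and cancelling common factors. The reduction is \emph{good} if $\deg\bar\varphi=d$, and \emph{potentially good} if this holds after a change of coordinates over $\Cv$.

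A \emph{tame generator} at $v$ is an element $\theta$ of the inertia group that topologically generates its tame quotient. For $z\in\overline{K}_v^{\,*}$ and $k\in\bZ$,
\begin{equation}\label{tame}
\theta^k(z)/z\ \text{has residue }1\quad\Longleftrightarrow\quad k\,v(z)\in\bZ[1/p].
\end{equation}

Discs and annuli are taken in the Berkovich projective line $\Berk$ over $\Cv$. Let $J_v\subset\Berk$ be the Julia set of $\varphi$ and $\mu$ its canonical probability measure. We use four standard facts. For the first two see \cite[Chapter~10]{BR} and \cite{Ben}, for the third \cite{CL,Yuan}, and for the fourth \cite[\S6.3]{Ber}.

\begin{itemize}
\item[(F1)] The set $J_v$ is the support of $\mu$, and $\varphi^*\mu=d\mu$, $\varphi_*\mu=\mu$. If an open set meets $J_v$, then finitely many of its forward images cover $J_v$. The closure of any infinite full backward orbit contains $J_v$.
\item[(F2)] If $\varphi$ has potentially good reduction, then $J_v$ is one point. Otherwise $\mu$ has no atoms.
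\item[(F3)] Let $\pi:Y\to\bP^1$ be a finite morphism from a smooth, projective, geometrically irreducible curve over a finite extension $L$ of $K$. If $y_n\in Y(\Kbar)$ have degrees tending to infinity and $\hat h(\pi(y_n))\to0$, then the orbits $G_Ly_n$ equidistribute at $v$ with respect to $\pi^*\mu/\deg\pi$.
\item[(F4)] A connected finite \'etale Galois cover of degree prime to $p$ is trivial over an open disc, and is a cyclic Kummer cover over an open annulus.
\end{itemize}

For $m\ge1$, let $\pi:Y_m\to\bP^1$ be the Galois closure of $\varphi^m$ over $\Kbar$, with group $H_m$. All prime factors of $|H_m|$ are at most $d$. So if $p>d$, then (F4) describes $\varphi^m$ and $\pi$ over every open disc or annulus that misses the forward orbits of the critical points.

For $0\le i\le m$ there are $d^i$ morphisms $\omega:Y_m\to\bP^1$ with $\varphi^i\circ\omega=\pi$. They form \emph{level $i$} of a rooted tree on which $H_m$ acts, transitively on each level. Suppose that $x$ is not a critical value of $\varphi^m$ and that $\pi(y)=x$. Then $\omega\mapsto\omega(y)$ identifies level $i$ with $\varphi^{-i}(x)$, and turns $H_m$ into a group $H_m(x)$ of permutations of these sets. This group does not depend on $y$, and $gH_m(x)g^{-1}=H_m(gx)$ for $g\in G_K$. If $Y_m$, $H_m$ and all the $\omega$ are defined over $L$, and $g\in G_L$ satisfies $gy=\gamma y$ with $\gamma\in H_m$, then $g$ and $\gamma$ induce the same permutation of $\varphi^{-m}(x)$.

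\begin{definition}\label{adm}
A prime $v$ is \emph{spreading} for $\varphi$ if $p>d$, if $\varphi$ does not have potentially good reduction at $v$, and if there is no finite extension $E/K_v$ with $J_v\subset\bP^1(E)$. The map $\varphi$ is \emph{admissible} if it has a spreading prime and is not post-critically finite.
\end{definition}

Both properties persist under finite extensions of $K$.

\section{Proof of main result}\label{proof}

\begin{theorem}\label{main}
Let $K$ be a number field and let $\varphi_1,\dots,\varphi_r\in K(t)$ have degree at least $2$. For each $i$, let $\cA_i\subset\bP^1(K)$ be a finite set, and let $\cT_i\subset\bP^1(K)$ be a finite set of $\varphi_i$-wandering points. Suppose that there is at most one pair $(i,\alpha)$ with $\alpha\in\cA_i$ such that $\varphi_i$ is not admissible and $\alpha$ is neither preperiodic nor critical for $\varphi_i$. Then there are an integer $M$ and a positive density set $\cP$ of primes of $K$ such that
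$$\varphi_i^m(\gamma)\not\equiv\alpha\pmod{\fp}$$
for all $i$, all $\gamma\in\cT_i$, all $\alpha\in\cA_i$, all $\fp\in\cP$ and all $m\ge M$.

Moreover, for each $\epsilon>0$ there is a finite extension of $K$ over which this holds with $\cP$ of density greater than $1-\epsilon$.
\end{theorem}

We begin with an equidistribution estimate that remains valid after conditioning on a subfield. It is a relative version, on curves, of the quantitative theorem of Favre and Rivera-Letelier \cite{FRL}. The use of a determinant in a basis built from the iterates follows Baker \cite{Baker}. What matters is that the constant does not depend on $L$.

\begin{lemma}\label{equi}
Let $\pi:Y\to\bP^1$ be a morphism of degree $e$ from a smooth, projective, geometrically irreducible curve over $K$, and let $0<\rho<1$. There is a constant $C=C(K,v,\varphi,\pi,\rho)$ with the following property.

Let $w_1,\dots,w_s$ be M\"obius transformations over $\Cv$, and put $W(r)=\{\max_i|w_i|\le r\}\subset\Berk$. Let $S$ be a component of $\pi^{-1}(W(1))$ that maps isomorphically onto $W(1)$, and let $S'$ be the part of $S$ over $W(\rho)$. Let $L/K$ be finite, let $\cE\subset G_K$ be a union of cosets $gG_L$, let $y\in Y(\Kbar)$, and put $\delta=[L(y):L]$. Then
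$$\prob(g\in\cE,\ gy\in S')\le\prob(\cE)\,\frac{\mu(W(1))}{e}
+Cs\Big(\hat h(\pi(y))+\frac{\log2\delta}{\delta}\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Below, $C$ and $c$ denote positive constants with the stated dependence. We may assume that $\delta$ is large and that $S'$ contains a $\Cv$-point.

Let $(F_j,G_j)$ be the $j$-th iterate of a homogeneous lift of $\varphi$. Give $\mathcal O(1)$ the associated canonical metric at every place $u$ of $K$. Then $\max(\|F_j\|_u,\|G_j\|_u)$ lies between two positive constants independent of $j$, both equal to $1$ for almost all $u$. Fix $t\ge1$ and sections $\beta_1,\dots,\beta_e$ of $\pi^*\mathcal O(t)$ that are linearly independent over the function field of $\bP^1$. For $k\ge1$, consider the $R=ed^k$ sections
$$\beta_a\prod_{j=0}^{k-1}\pi^*\big(F_j^{a_j}G_j^{d-1-a_j}\big)\qquad(1\le a\le e,\ 0\le a_j<d)$$
of $\pi^*\mathcal O(N)$, where $N=d^k-1+t$. Call them $\eta_1,\dots,\eta_R$. They are linearly independent over $\Kbar$, because $1,z,\dots,z^{d-1}$ is a basis of $\Kbar(z)$ over $\Kbar(\varphi(z))$. They satisfy $\log\|\eta_i\|_u\le c_uk$, with $c_u=0$ for almost all $u$.

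Take $k$ maximal with $eN<\delta$, so that $R$ is comparable to $\delta$. A nonzero section has at most $eN$ zeros. Hence there are $y_1,\dots,y_R\in G_Ly$ with $\Delta=\det(\eta_i(y_j))\ne0$. By the product formula, the weighted sum over all $u$ of $\int\log\|g\Delta\|_u\,dg$ is $-NR\,\hat h(\pi(y))$. Bounding the terms with $u\ne v$ from above gives
\begin{equation}\label{lower}
\int_{G_K}\log\|g\Delta\|_v\,dg\ge-C\big(Rk+R^2\hat h(\pi(y))\big).
\end{equation}

We now work at $v$. Fix $\varrho\in\Cv$ with $\rho<|\varrho|<1$, and put $W_1=W(|\varrho|)$. The function
$$\psi=\frac{\log\max(1,|w_1|,\dots,|w_s|)-\log\max(|\varrho|,|w_1|,\dots,|w_s|)}{-\log|\varrho|}$$
takes values in $[0,1]$, equals $1$ on $W_1$, and vanishes off $W(1)$. Its Laplacian is supported on finitely many type~II points and has total variation at most $Cs$. Put $P=(F_k-z_0G_k)(F_0-z_0G_0)^{t-1}$, a form of degree $N$. If the unit $z_0$ avoids finitely many residue classes, then $\|P\|\ge c$ at those type~II points and on the Shilov boundary of $W_1$. Also $\|P\|\le C$ everywhere. The Laplacian of $\log\|P\|$ is $\operatorname{div}(P)-N\mu$. Integrating $\psi$ against it shows that the number $n_0$ of zeros of $P$ in $W_1$ satisfies
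\begin{equation}\label{zeros}
n_0\le N\mu(W(1))+Cs.
\end{equation}

The open discs $\{|w_i|>|\varrho|\}$ are pairwise nested or disjoint. Keep one index $i$ for each maximal one. By the Mittag-Leffler decomposition \cite[\S2.2]{FvdP}, an analytic function on $W_1$ has a unique expansion $c_0+\sum_i\sum_{j\ge1}c_{ij}(w_i/\varrho)^j$, and its supremum is the largest absolute value of a coefficient.

Identify $W_1$ with the part of $S$ above it. Let $V_j$ consist of those $\eta$ in the $\Cv$-span of the $\eta_i$ for which $\eta/P$ is analytic on $W_1$ and has no terms of degree less than $j$. This subspace has codimension at most $n_0+sj$. After a change of basis that is invertible over the valuation ring of $\Cv$, we may assume that $\eta_i\in V_j$ whenever $i>n_0+sj$. This affects neither $\|g\Delta\|_v$ nor the bound $\log\|\eta_i\|_v\le Ck$. Applying the maximum principle to $\eta_i/P$, we get
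$$\log\|\eta_i\|_v\le Ck-c\,(i-n_0)_+/s\qquad\text{on }S',$$
where $x_+=\max(x,0)$. Let $n(g)$ be the number of $j$ with $gy_j\in S'$. Expanding the determinant gives
$$\log\|g\Delta\|_v\le CRk-c\,(n(g)-n_0)_+^2/s.$$
By \eqref{lower}, then, $\int(n(g)-n_0)_+^2\,dg\le Cs\big(Rk+R^2\hat h(\pi(y))\big)$. Since $\cE G_L=\cE$,
$$\prob(g\in\cE,\ gy\in S')=\frac1R\int_{\cE}n(g)\,dg\le\prob(\cE)\frac{n_0}{R}+\frac1R\int_{G_K}(n(g)-n_0)_+\,dg.$$
The Cauchy--Schwarz inequality and \eqref{zeros} finish the proof.
\end{proof}

The next result is the only place where the spreading prime is used.

\begin{proposition}\label{normal}
Suppose that $\varphi$ has a spreading prime $v$. Let $(x_n)$ be a branch with $x_0\in\bP^1(K)$ such that, for some $c>0$,
\begin{equation}\label{growth}
[K(x_n):K(x_j)]\ge c\exp(c(n-j))\qquad(n\ge j\ge0).
\end{equation}
Fix $b\ge0$, and let $K_n$ be the field generated over $K$ by the sets $\varphi^{-b}(x_j)$ with $j\le n$. Then there is $b'\ge1$ with the following property. For every $m\ge b'$ there is an $n$ such that $x_n$ is not a critical value of $\varphi^m$, and the permutations of $\varphi^{-m}(x_n)$ induced by $G_{K_n}$ include a normal subgroup of $H_m(x_n)$ that is nontrivial on level $b'$.
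\end{proposition}

\begin{proof}
We may replace $K$ by a finite extension, since \eqref{growth} survives with a smaller $c$. We may also replace the branch by a $G_K$-conjugate. Assume then that all critical points lie in $\bP^1(K)$, so that (F4) applies over every open disc or annulus without $K_v$-points.

Once $m$ is given, write $Y=Y_m$ and $H=H_m$. Let $L/K$ be a finite Galois extension over which $Y$, $H$ and the maps $\omega$ are defined. For a point $y$ above $x_n$, put
$$\Gamma=\{\gamma\in H:\gamma y\in G_{LK_n}y\}.$$
This is a subgroup of $H$. It suffices to show that, for some $n$, it contains all $H$-conjugates of an element that is nontrivial on level $b'$.

Let $\cB\subset\Berk$ be the convex hull of $\bP^1(K_v)$, that is, the Bruhat--Tits tree together with its ends. There are two cases.

\medskip\noindent\emph{Case 1: $J_v\not\subset\cB$.}
Some component $\Omega$ of $\Berk\setminus\cB$ meets $J_v$. It is an open disc without $K_v$-points, so $\pi$ and all the $\varphi^i$ split completely over it. Take $b'=b+1$ and fix $m\ge b'$. Choose concentric discs $D^-\subset D\subset D^+$ in $\Omega$, the first open and the others closed, with distinct radii in $|\Cv^*|$, such that
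\begin{equation}\label{mass}
\mu(D^-)>(1-1/|H|)\,\mu(D^+).
\end{equation}
By (F3), after conjugating the branch, some $x_{j_0}$ lies in $D$. Replace $K$ by $LK_{j_0}$ and discard the first $j_0$ terms. We may thus assume that $L=K$ and $x_0\in D$.

The fields $K_v(\varphi^{-i}(x_0))$ do not stabilize. Otherwise (F1) would place $J_v$ inside $\bP^1(E)$ for a finite extension $E/K_v$. So for arbitrarily large $\ell$ there is an element $\tau$ of the decomposition group at $v$ that is trivial on $\varphi^{-(\ell+b)}(x_0)$ but not on $\varphi^{-(\ell+b+1)}(x_0)$. It preserves every component of $\varphi^{-i}(D)$ for $i\le\ell+b$. Hence
\begin{equation}\label{reset}
\text{if $z\in D$ and $\tau z=z$, then $\tau$ is trivial on $\varphi^{-i}(z)$ for all $i\le\ell+b$.}
\end{equation}
Choose a component $B$ of $\varphi^{-\ell}(D)$ such that $\tau$ moves a component of $\varphi^{-(b+1)}(B)$. The group $H$ permutes the components $S$ of $\pi^{-1}(B)$ simply transitively, and it commutes with $\tau$. The elements $\gamma_S$ defined by $\tau S=\gamma_SS$ therefore form a conjugacy class of $H$, and they are nontrivial on level $b+1$.

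Put $n=\ell^3$ and $Z_\ell=\{\xi:\varphi^i(\xi)\notin D\text{ for }0\le i<\ell\}$. Call $g\in G_K$ \emph{good} if $gx_n\in B$ and $gx_j\notin Z_\ell$ for all $\ell\le j\le n-\ell$. If $g$ is good, then for each $1\le j\le n$ there is $j'$ with $j-\ell\le j'<j$ and $gx_{j'}\in D$; near the two ends, use $j'=0$ or $j'=n-\ell$. By \eqref{reset} and induction, $\tau$ is trivial on every $\varphi^{-b}(gx_j)$ with $j\le n$. In other words, $g^{-1}\tau g\in G_{K_n}$. If moreover $gy\in S$, then $\tau gy=\gamma_Sgy$, so $\gamma_S\in\Gamma$. It remains to show that, for large $\ell$, each $S$ contains $gy$ for some good $g$.

Each component of each $\varphi^{-i}(D)$ lies between components of $\varphi^{-i}(D^-)$ and $\varphi^{-i}(D^+)$, with the same ratios of radii as $D^-\subset D\subset D^+$. So Lemma~\ref{equi} applies, with one fixed $\rho$, to intersections of such components and their complements. For the point $x_n$ or $y$ and the field $K(x_j)$, its error term is $O(s\,e^{-c(n-j)})$, by \eqref{growth} and the equality $\hat h(x_n)=d^{-n}\hat h(x_0)$. Here and below, constants do not depend on $\ell$. Applied to the complement of $B$ and to $S$, the lemma gives
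$$\prob(gx_n\in B)\ge d^{-\ell}\big(\mu(D^-)-o(1)\big),\qquad
\prob(gy\in S)\le d^{-\ell}\Big(\frac{\mu(D^+)}{|H|}+o(1)\Big).$$
Subtract the upper bounds for all components but one. By \eqref{mass}, we find that $\prob(gy\in S)\ge c\,d^{-\ell}$ for every $S$. There are fewer than $\ell^3$ values of $j$, so it is now enough to prove that
\begin{equation}\label{bad}
\prob(gx_n\in B,\ gx_j\in Z_\ell)\ll d^{-\ell}e^{-c\sqrt\ell}\qquad(\ell\le j\le n-\ell).
\end{equation}

Define $Z_\ell^+$ like $Z_\ell$, with $D^-$ in place of $D$. By (F1) there is $t$ such that every point of $J_v$ has a $t$-th preimage outside $Z_t^+$. Hence $\mu(Z_{\ell+t}^+)\le(1-d^{-t})\mu(Z_\ell^+)$, and so $\mu(Z_\ell^+)\ll e^{-c\ell}$.

Suppose first that $n-j\ge\ell^2$. Lemma~\ref{equi} for the field $K(x_j)$ bounds the left side of \eqref{bad} by
$$d^{-\ell}\prob(gx_j\in Z_\ell)+O(e^{-c\ell^2}).$$
Put $k=\lfloor\sqrt\ell\rfloor$. The set $Z_k$ contains $Z_\ell$ and is the complement of at most $d^k$ discs. A second use of the lemma gives
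$$\prob(gx_j\in Z_\ell)\le\mu(Z_k^+)+O(d^ke^{-cj})\ll e^{-c\sqrt\ell},$$
and \eqref{bad} follows.

Suppose next that $\ell\le n-j<\ell^2$. The event in \eqref{bad} says that $gx_n\in B\cap\varphi^{-(n-j)}(Z_\ell)$, and this set is $B$ with at most $d^{\ell^2+\ell}$ discs removed. Let $B^+$ be the component of $\varphi^{-\ell}(D^+)$ containing $B$. Lemma~\ref{equi} for the field $K$ bounds the probability by
$$\mu\big(B^+\cap\varphi^{-(n-j)}(Z_\ell^+)\big)+O\big(d^{\ell^2+\ell}e^{-c\ell^3}\big).$$
The first term is at most $d^{-\ell}\mu(Z_\ell^+)$, because $\varphi^\ell$ has degree one on $B^+$ and $\mu$ is invariant. This proves \eqref{bad} and completes Case~1.

\medskip\noindent\emph{Case 2: $J_v\subset\cB$.}
Each open edge of $\cB$ is the skeleton of an \emph{edge annulus} $\{0<v(z)<1\}$, where $z$ is a coordinate over $K_v$. An edge annulus has no $K_v$-points. For an algebraic point $x$ in one, let $\den(x)$ be the denominator of $v(z(x))$. The set $J_v$ is not contained in the set of ends, the tree is locally finite, and $\mu$ has no atoms. So some edge annulus $A$, with coordinate $z$, has $\mu(A)>0$.

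Let $A'$ be a component of $\varphi^{-i}(A)$, of degree $N$ over $A$; then $N$ divides $(d!)^i$. By (F4), $A'$ is an annulus. It meets $J_v\subset\cB$, and its two complementary discs cover $\bP^1(K_v)$. It therefore contains no vertex of $\cB$, and is a concentric subannulus of an edge annulus, with coordinate $z'$, say. On $A'$ we have $z\circ\varphi^i=a\,z'^{\pm N}(1+u)$, where $a\in K_v^*$ and $u$ is a Laurent series over $K_v$ with $|u|<1$. Thus
$$z\circ\varphi^i=a\,w^N,\qquad\text{where } w=z'^{\pm1}(1+u)^{1/N}$$
is injective on $A'$ and defined over $K_v$. For $x'\in A'$ and $x=\varphi^i(x')$, comparing valuations gives
\begin{equation}\label{den}
\begin{gathered}
\den(x)\mid\den(x')\mid N\den(x),\\
\ord_\lambda\den(x')=\ord_\lambda\big(N\den(x)\big)\quad\text{for each prime }\lambda\mid\den(x).
\end{gathered}
\end{equation}
The same holds over any edge annulus that meets $J_v$. Suppose that $\theta$ is a tame generator at $v$, that $\theta^k$ fixes $x$, and that $\den(x)\mid k$. Then $\theta^k$ multiplies $w(x')$ by an $N$-th root of unity, so \eqref{tame} gives
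\begin{equation}\label{fix}
\theta^kx'=x'\quad\Longleftrightarrow\quad\den(x')\mid k.
\end{equation}

By (F3) we may assume that some $x_{j_0}$ lies in $A$. The integers $\den(gx_j)$, for $j\ge j_0$ and $g\in G_{K(x_{j_0})}$, are unbounded. Otherwise $v(z)$ would take finitely many values on the conjugates lying in $A$, contrary to (F3), since $\mu|_A$ is an atomless measure on the edge. By \eqref{den}, some prime $\lambda\le d$ divides these integers to unbounded order. Using \eqref{den} again, choose $b'$ and a component $A'$ of $\varphi^{-b'}(A)$ whose degree $N$ satisfies $\ord_\lambda N>\ord_\lambda(d!)^b$.

Now fix $m\ge b'$, and take $L$ to contain $K_{j_0}$. Choose a positive multiple $\kappa$ of $\den(x_{j_0})$ such that $\theta^\kappa$ is trivial on $L$ and preserves each component of $\pi^{-1}(A)$. After conjugating the branch over $K(x_{j_0})$, we have $\ord_\lambda\den(x_{j_1})>\ord_\lambda\kappa$ for some $j_1\ge j_0$. By (F3), if $n$ is large, then each component $S$ of $\pi^{-1}(A)$ contains $gy$ for some $g\in G_{L(x_{j_1})}$. Given $S$ and such a $g$, put
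$$k=\lcm\big(\kappa,\ (d!)^b\den(gx_n)\big).$$
By \eqref{den} and \eqref{fix}, $g^{-1}\theta^kg\in G_{LK_n}$. So $\theta^kgy=\gamma gy$ for some $\gamma\in\Gamma$, and $\gamma$ lies in the stabilizer $H_S$ of $S$.

If $x'\in A'$ lies over $gx_n$, then $\ord_\lambda\den(x')>\ord_\lambda k$. By \eqref{fix}, the orbit of $x'$ under $\theta^k$ has length divisible by $\lambda$. Hence the $\lambda$-part of $\gamma$ is nontrivial on level $b'$. The group $H_S$ is cyclic by (F4), so its $\lambda$-subgroups form a chain, and $\Gamma$ contains the smallest one that is nontrivial on level $b'$. As $S$ varies, these subgroups run through a full conjugacy class. This completes Case~2.
\end{proof}

A wandering critical point supplies monodromy elements of small support.

\begin{lemma}\label{small}
If $\varphi$ is not post-critically finite, then there is $s\ge1$ such that, for all $h\ge0$ and $m\ge h+s$, some $\iota\in H_m$ has the following properties:
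\begin{enumerate}
\item every vertex moved by $\iota$ lies strictly above one particular vertex of level $h$;
\item $\iota$ moves a vertex of level $h+s$;
\item if $\iota$ fixes a vertex of level $h+s$, then it fixes every vertex above it.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a wandering critical point, and let $\mathcal C$ be the set of critical points whose forward orbits meet its orbit. Choose a point $\beta$ and an integer $s$ such that every $c\in\mathcal C$ satisfies $\varphi^{i_c}(c)=\beta$ with $1\le i_c\le s$. Let $\iota$ generate an inertia group of $\pi$ above $\varphi^h(\beta)$. Its orbits on level $i$ correspond to the points of $\varphi^{-i}(\varphi^h(\beta))$, compatibly with $\varphi$, and their lengths are the ramification indices of $\varphi^i$.

If a critical point $c$ of $\varphi$ lies in $\varphi^{-i}(\varphi^h(\beta))$, then $c\in\mathcal C$. Since $c$ is wandering, $i=h+i_c$. So critical points occur in this tree, and they occur only above $\beta$, on levels $h+1,\dots,h+s$. The three properties follow.
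\end{proof}

We turn to reduction modulo primes. Let $\cZ$ be a finite $G_K$-stable set of pairs $(\varphi,\beta)$, where $\varphi\in K(t)$ has degree at least $2$ and $\beta\in\bP^1(\Kbar)$ is not $\varphi$-periodic. Let $U_n$ be the set of $\sigma\in G_K$ that fix no point of $\varphi^{-n}(\beta)$ for any pair in $\cZ$. The sets $U_n$ are open, closed, stable under conjugation, and increasing in $n$. We say that $\sigma$ \emph{avoids} $\cZ$ if it lies in some $U_n$.

Let $\fp$ be a prime of good reduction, and fix a prime of $\Kbar$ above it. Suppose that an element $\sigma$ of the decomposition group induces the $k$-th power of Frobenius, with $k\ge1$. Put $Q=(N\fp)^k+1$. A point fixed by $\sigma$ reduces into a $\bar\varphi$-invariant set with $Q$ elements. Thus
\begin{equation}\label{depth}
\text{if $\sigma z=z$, then $\varphi^Q(z)$ has periodic reduction.}
\end{equation}
The following lemma restates the Chebotarev step of \cite{BGHKST}.

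\begin{lemma}\label{cheb}
\textup{(i)} There is a set of primes of $K$, of density $\prob(U_n)$, above which no congruence $\varphi^n(z)\equiv\beta$ holds with $z\in\bP^1(K)$ and $(\varphi,\beta)\in\cZ$. In particular, no $K$-rational $\beta$ is periodic modulo these primes.

\textup{(ii)} If $\fp$ is a prime of good reduction at which no $\beta$ has periodic reduction, then every $\sigma$ as in \eqref{depth} avoids $\cZ$.
\end{lemma}

\begin{proof}
For (i), take the primes whose Frobenius elements lie in $U_n$. Discard those of bad reduction and those at which two points of the finite set $\bigcup\varphi^{-n}(\beta)$ become congruent. If $\varphi^n(z)\equiv\beta$, then $z$ is congruent to a point of $\varphi^{-n}(\beta)$, and Frobenius fixes that point, which is impossible. The density is given by the Chebotarev theorem. Part (ii) follows from \eqref{depth}.
\end{proof}

We can now add one point. Case~(a) below is Zhang's inertia argument \cite{Zhang}. The commutator in case~(b) is a familiar device from the theory of groups acting on rooted trees.

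\begin{proposition}\label{add}
Suppose that the points in $\cZ$ are $K$-rational and that some element of $G_K$ avoids $\cZ$. Let $\alpha\in\bP^1(K)$ be non-periodic for $\varphi$. If $\alpha$ is preperiodic, or $\alpha$ is critical, or $\varphi$ is admissible, then some element of $G_K$ avoids $\cZ\cup\{(\varphi,\alpha)\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{cheb}(i) there are infinitely many primes $\fp$, of residue characteristic $p>d$ and of good reduction for all the maps, modulo which no point of $\cZ$ is periodic. If $\alpha$ is non-periodic modulo one of them, we are done by Lemma~\ref{cheb}(ii). This settles the preperiodic case.

Otherwise fix such a $\fp$, a prime of $\Kbar$ above it, and a Frobenius element $\phi$. Then $\alpha$ reduces into a cycle, of length $t$, say.

\medskip\noindent\emph{(a) The cycle contains a critical point of $\bar\varphi$.} This always happens if $\alpha$ is critical. The map $\psi=\varphi^t$ has degree $e\ge2$ on the residue disc of $\alpha$, and $p\nmid e$. By Hensel's lemma it has a $K_\fp$-rational fixed point there. Move that point to $0$ by an integral change of coordinates; then $\alpha\ne0$. For $z$ in the disc,
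$$v_\fp(\psi(z))\ge v_\fp(z)+\min(1,v_\fp(z)),$$
and $v_\fp(\psi(z))=e\,v_\fp(z)$ when $v_\fp(z)<1/e$.

Let $S_j$ be the part of $\psi^{-j}(\alpha)$ in the disc. The valuations of its points tend to $0$ uniformly, and from some $j$ on they are divided by $e$ at each step. So for large $j$ none of them lies in $\bZ[1/p]$. By \eqref{tame}, a tame generator $\theta$ at $\fp$ then fixes no point of $S_j$.

Choose $k\ge1$ with $\phi^k$ trivial on $\psi^{-j}(\alpha)$, and put $\sigma=\phi^k\theta$. It avoids $\cZ$ by Lemma~\ref{cheb}(ii). If it fixed a point $z\in\varphi^{-(tj+Q)}(\alpha)$, then by \eqref{depth} the point $\varphi^Q(z)$ would lie in $S_j$ and be fixed by $\theta$. So $\sigma$ also avoids $(\varphi,\alpha)$.

\medskip\noindent\emph{(b) The cycle contains no critical point, and $\varphi$ is admissible.} Each set $\varphi^{-n}(\alpha)$ now has exactly one point $x_n$ with periodic reduction. These points form a branch fixed by $\phi$. Let $s$ be given by Lemma~\ref{small}, and put $\sigma=\phi^k$ with $k=(d!)^s$. Then $\sigma$ is trivial on every set $\varphi^{-s}(x_n)$. By \eqref{depth},
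\begin{equation}\label{axis}
\text{if $z\in\varphi^{-(n+Q)}(\alpha)$ and $\sigma z=z$, then $\varphi^Q(z)=x_n$.}
\end{equation}

We first check \eqref{growth}. The $x_n$ are distinct and have bounded height, so $x_{n+1}\notin\bP^1(K(x_n))$ for some $n$. For any such $n$, choose $g\in G_{K(x_n)}$ with $gx_{n+1}\ne x_{n+1}$. Then $\sigma$ fixes $gx_{n+1}$, but by \eqref{axis} it does not fix $gx_{n+1+Q}$. Hence $K(x_{n+1+Q})\ne K(x_{n+1})$. Once the fields $K(x_n)$ have grown, they therefore grow again within $Q$ steps. This gives \eqref{growth}.

By Lemma~\ref{cheb}(ii), $\sigma$ avoids $\cZ$. Choose a finite extension $L/K$ such that every element of $\sigma G_L$ does so. Apply Proposition~\ref{normal} over $L$ with $b=Q+1$. With the resulting $b'$, put
$$h=b'+Q,\qquad m=h+s+Q.$$
We obtain an integer $n$, a field $K_n\supset L$, and a normal subgroup $\cN$ of $H_m(x_n)$ whose elements are induced by $G_{K_n}$.

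Since $H_m(x_n)$ is transitive on each level, some $\nu\in\cN$ moves $x_{n+b'}$. For the same reason we may choose $\iota$ as in Lemma~\ref{small} so that it moves $x_{n+h+s}$. Then $\iota$ is supported above $x_{n+h}$, and $\nu\iota^{-1}\nu^{-1}$ is supported above $u=\nu x_{n+h}$. Since $\varphi^Q(u)\ne x_{n+b'}$, \eqref{axis} shows that $\sigma u\ne u$. Choose $g\in G_{K_n}$ inducing the element $\iota\nu\iota^{-1}\nu^{-1}$ of $\cN$. Then $\sigma g$ avoids $\cZ$. We claim that it fixes no point of $\varphi^{-(n+m)}(\alpha)$.

Suppose that it fixes $z$, and let $z_i$ be the image of $z$ in $\varphi^{-i}(\alpha)$. Every $z_i$ is fixed by $\sigma g$. If $j<n$ and $z_j=x_j$, then $g$ fixes $z_{j+b}$ by the definition of $K_n$. So $\sigma$ fixes it too, and \eqref{axis} gives $z_{j+1}=x_{j+1}$. By induction, $z_n=x_n$.

The element $g$ is trivial on $\varphi^{-h}(x_n)$. So $\sigma$ fixes $z_{n+h}$, and hence $z_{n+h}\ne u$. It follows that $gz=\iota z$. Put $z'=z_{n+h+s}$. If $\iota$ moved $z'$, then $z'$ and $\iota z'$ would both lie in $\varphi^{-s}(x_{n+h})$, where $\sigma$ is trivial, and we would have $\sigma gz'\ne z'$. So $\iota$ fixes $z'$. By Lemma~\ref{small}(3) it fixes $z$, and therefore $\sigma z=z$. Now \eqref{axis} gives $z'=x_{n+h+s}$, a point that $\iota$ moves. This contradiction proves the claim.
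\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Form $\cZ$ as follows. For each non-periodic $\alpha\in\cA_i$, include $(\varphi_i,\alpha)$. For each periodic $\alpha\in\cA_i$, with cycle $O$, include $(\varphi_i,\beta)$ for every $\beta\in\varphi_i^{-1}(O)\setminus O$. Let $K'$ be the field generated over $K$ by these points.

Suppose that the exceptional pair allowed in the theorem is present. Its point is non-periodic modulo some prime of good reduction of $K'$, by \cite[Corollary~1.2]{BGHKST}. So some element of $G_{K'}$ avoids that pair. Start from it, or from the empty set if there is none, and add the other pairs one at a time by Proposition~\ref{add} over $K'$. We find that $U_M\ne\emptyset$ for some $M$.

Let $\cP$ be the set of primes of $K$ given by Lemma~\ref{cheb}(i) for $n=M$. Remove the finitely many primes at which some $\varphi_i^j(\gamma)$, with $\gamma\in\cT_i$ and $j\le M$, is congruent to a point of one of the cycles $O$ attached to $\cA_i$. The conclusion is immediate for non-periodic $\alpha$. For periodic $\alpha$, suppose that $\varphi_i^m(\gamma)$ is congruent to a point of $O$, with $m$ minimal. Then $m>M$, and $\varphi_i^{m-1}(\gamma)$ is congruent to a point of $\varphi_i^{-1}(O)\setminus O$. This contradicts the choice of $\cP$.

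For the last assertion, Lemma~\ref{cheb} over $K'$ gives $\sigma\in G_{K'}$ all of whose positive powers avoid $\cZ$. Let $d=\max_i\deg\varphi_i$. The action of $\sigma^a$, for $a\in\widehat\bZ$, on the sets $\varphi^{-n}(\beta)$ depends only on the components $a_\lambda$ with $\lambda\le d$. If these are all nonzero, then some positive power of $\sigma$ acts as an element of the closed group generated by $\sigma^a$, so $\sigma^a$ avoids $\cZ$. Hence $\{a:\sigma^a\in U_n\}$ has measure greater than $1-\epsilon$ for some $n$.

Let $L$ be the fixed field of $\sigma$ in the extension of $K'$ generated by the sets $\varphi^{-n}(\beta)$. Then $U_n\cap G_L$ has measure greater than $1-\epsilon$ in $G_L$, and the construction of $\cP$ can be carried out over $L$ with $M=n$.
\end{proof}

\section{Applications}\label{apply}

\subsection{Proofs of Theorem~\ref{simple} and the corollaries}

\begin{lemma}\label{criterion}
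If the reduction $\bar\varphi$ at $v$ is nonconstant, then $J_v\not\subset\bP^1(\Cv)$. If $2\le\deg\bar\varphi<d$, then $\varphi$ does not have potentially good reduction at $v$.
\end{lemma}

\begin{proof}
The Gauss point $\zeta$ is fixed, with local degree $\deg\bar\varphi$. Suppose that $J_v\subset\bP^1(\Cv)$. Then the Fatou set is connected, and $\varphi$ is not injective on it. By Rivera-Letelier's classification \cite[Chapter~9]{Ben}, a fixed Fatou component on which $\varphi$ is not injective is the immediate basin of an attracting fixed point in $\bP^1(\Cv)$. Such a basin cannot contain $\zeta$, a contradiction.

If $2\le\deg\bar\varphi<d$, then $\zeta$ is repelling, so it lies in $J_v$. It also has a preimage other than itself. Now apply (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
Every $\varphi_i$ is admissible by Lemma~\ref{criterion}, so Theorem~\ref{main} applies.
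\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonper}]
A preperiodic point that is not periodic stays non-periodic modulo all but finitely many primes. For the wandering $\alpha_i$, apply Theorem~\ref{simple} with $\cA_i=\cT_i=\{\alpha_i\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{newton}]
Make an affine change of coordinates over $\Cv$ so that the roots are integral and have diameter $1$, and take $f$ monic. The roots then occupy $k$ residue classes $a_1,\dots,a_k$, with multiplicities $m_i$, and $2\le k<d$. The reduction of $N$ is
$$t-\Big(\sum_i\frac{m_i}{t-a_i}\Big)^{-1}.$$
It has degree $k$, because $d$, $d-1$ and the $m_i$ are nonzero in the residue field. Since $\deg N=d$, Lemma~\ref{criterion} shows that $N$ is admissible. Apply Theorem~\ref{main}.
\end{proof}

\subsection{How often the hypothesis holds}

\begin{proposition}\label{most}
Fix $d\ge2$, and order the maps of degree $d$ over $K$ by the height of their coefficients in $\bP^{2d+1}(K)$. Then those satisfying the hypotheses of Theorem~\ref{simple} have density one.
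\end{proposition}

\begin{proof}
Let $v$ have norm $q$ and residue characteristic greater than $d$. Consider the residue classes in which the numerator and denominator have exactly one common zero $a$, and the remaining map $\bar\varphi$, of degree $d-1$, does not fix $a$. They make up a proportion $(1+o(1))/q$ of all classes.

No map in these classes has potentially good reduction. For $d\ge3$ this is Lemma~\ref{criterion}. For $d=2$, the residue disc of $a$ maps onto $\Berk$, so it meets $J_v$. Then so does the residue disc of $\bar\varphi^{-1}(a)\ne a$, and (F2) applies.

Points of projective space equidistribute modulo any finite set of primes \cite[\S3]{BBL}, and $\sum1/q$ diverges. So almost every map has such a prime. Finally, the post-critically finite maps over $K$ are flexible Latt\`es maps or lie in finitely many $\Kbar$-conjugacy classes \cite{BIJL}. They lie on a proper subvariety and have density zero.
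\end{proof}

\section{Further questions}\label{questions}

We have not removed the restriction of \cite{BGHKST} for every map. Theorem~\ref{main} still allows only one wandering non-critical point in total for the maps that are post-critically finite or have no spreading prime. The latter include monic polynomials with integral coefficients, which have no bad primes. They also include quadratic polynomials, whose Julia set at an odd prime without potentially good reduction is a Cantor set rational over a quadratic extension.

For a map that is not post-critically finite, Proposition~\ref{normal} is the only step that needs a bad prime. A positive answer to the following question would therefore settle \cite[Question~6.1]{BGHKST} for all such maps.

\begin{question}
Does the conclusion of Proposition~\ref{normal} hold for every map that is not post-critically finite and every branch satisfying \eqref{growth}?
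\end{question}

The extension in the last assertion of Theorem~\ref{main} depends on $\epsilon$, so our argument also leaves the following open.

\begin{question}
If every $\varphi_i$ is admissible, is there a single finite extension of $K$ over which $\cP$ can be taken to have density one?
\end{question}

\end{document}
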